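\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\Ab}{{\mathbb A}}
\newcommand{\Bb}{{\mathbb B}}
\newcommand{\Fb}{{\mathbb F}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\Bc}{{\mathcal B}}
\newcommand{\Ec}{{\mathcal E}}
\newcommand{\Hc}{{\mathcal H}}
\newcommand{\Qc}{{\mathcal Q}}
\newcommand{\Sc}{{\mathcal S}}
\newcommand{\Tc}{{\mathcal T}}
\newcommand{\Uc}{{\mathcal U}}
\newcommand{\de}{{\rm d}}
\newcommand{\id}{{\rm id}}
\newcommand{\Gr}{{\rm Gr}}
\newcommand{\wt}{\widetilde}
\newcommand{\Hilb}{\mathbf{Hilb}}
\newcommand{\Herm}{\mathbf{Herm}}
\newcommand{\Kernh}{\mathbf{Kernh}}
\newcommand{\LinC}{\mathbf{LinConnect}}

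\begin{document}

\title[Kernels, retractions, and connections]
{Reproducing kernels, retractions onto fibers,\\ and linear connections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Belti\c t\u a and Gal\'e on the
canonical functor from admissible reproducing kernels to linear connections,
for Hermitian bundles whose bases and fibers may be infinite dimensional.
A kernel defines a retraction of the total space onto each fiber, and the
connection is the derivative of these retractions. Functoriality and the
smoothness of the classifying morphism then come down to one operator identity
each. The uniqueness statement needs a correction: it holds with fiberwise
invertible morphisms, and we show that it fails, as originally worded, with
fiberwise unitary ones. We also prove that the prescription of the functor on
tautological bundles is redundant.
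\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

A reproducing kernel on a vector bundle provides an operator between any two
fibers, while a linear connection compares neighboring fibers to first order.
Belti\c t\u a and Gal\'e \cite{BG14} related these notions for Hermitian
bundles over Banach manifolds. Their main result \cite[Th.~4.3]{BG14} says that
exactly one functor from admissible kernels to linear connections preserves the
underlying bundles and morphisms and takes the universal kernels to the
universal connections. The purpose of the present paper is to prove that result
(Theorem~\ref{main}) by elementary calculus. Everything is derived from the
remark that, for a kernel $K$ on a bundle $D\to Z$ and a point $s\in Z$, the
formula
$$
R_s(\xi)=K(s,s)^{-1}K(s,t)\xi\qquad(t\in Z,\ \xi\in D_t)
$$
defines a retraction of $D$ onto the fiber $D_s$.

The only earlier proof known to us is the original one. It obtains the universal
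connection from reductive structures on Banach-Lie groups, establishes the
existence of pull-backs of connections on Banach fiber bundles, and treats the
classifying morphism by means of the universality theorem of \cite{BG11} and
the smoothness criterion of \cite[Th.~7.1]{Ne10}. None of these results is used
below. The formula for the covariant derivative in \cite[Th.~4.2]{BG14}, which
rests there on a computation with Maurer-Cartan forms, also follows at once,
and for all smooth sections.

Obtaining a connection by differentiating along the diagonal is an established
idea in finite dimensions. It occurs in the work of Elworthy, Le Jan and Li
\cite{ELL99} on the connections determined by Hilbert spaces of sections, and
in that of Kubarski and Teleman \cite{KT07} on the infinitesimal part of a
direct connection. Odzijewicz and Horowski \cite{OH13} associate connection
forms to positive kernels on principal bundles, and universal connections go
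back to Narasimhan and Ramanan \cite{NR61}. The classifying morphism is taken
from \cite{BG11}, and the last, formal step of the uniqueness proof is that of
\cite{BG14}. What we add is the observation that the retractions $R_s$ perform
all the other steps, in any dimension.

In Section~\ref{Sect2} we construct the connection and show that it is
functorial. Section~\ref{Sect3} deals with the tautological bundles and the
classifying morphism. The main theorem is proved in Section~\ref{Sect4}, which
ends with two complements on its hypotheses. Some examples are computed in
Section~\ref{Sect5}. Appendix~\ref{SectA} verifies the properties of the
universal kernels that the statement of the theorem presupposes.

One point in the statement has to be corrected. In the arXiv version of
\cite{BG14} dated 18 July 2013, to which all our references are made, the
morphisms of Hermitian bundles are required to be fiberwise unitary. Yet the
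uniqueness proof there applies a functor to the classifying morphism, which is
fiberwise unitary only if $K(s,s)=\id$ for all $s$. We prove the whole theorem,
for all admissible kernels, with the fiberwise invertible morphisms which that
proof actually uses. With unitary morphisms we prove existence in full and
uniqueness on the kernels with $K(s,s)=\id$. Unrestricted uniqueness is then
false; Proposition~\ref{unitary} gives a counterexample and the exact condition
that restores it.

\section{Retractions onto the fibers of a Hermitian bundle}\label{Sect2}

In this section we fix the terminology and construct the connection of a kernel
directly on the bundle that carries the kernel.

\subsection{Kernels, connections, and morphisms}

Manifolds are modeled on real Banach spaces, and smooth means
${\mathcal C}^\infty$ in the sense of Fr\'echet; see \cite{La01}. Spaces of
operators carry the norm topology. A \emph{Hermitian bundle} is a smooth vector
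bundle $\Pi\colon D\to Z$ whose fibers $D_s$ are complex Hilbert spaces, with
smoothly varying scalar products $(\cdot\mid\cdot)_s$.

\begin{definition}\label{kernel}
A \emph{reproducing kernel} on $\Pi$ is a continuous family of bounded
operators $K(s,t)\colon D_t\to D_s$ ($s,t\in Z$) with
$\sum_{j,l}(K(t_l,t_j)\xi_j\mid\xi_l)_{t_l}\ge0$ for all finite families of
vectors $\xi_j\in D_{t_j}$. Its Hilbert space of sections $\Hc^K$ is the
completion of the span of the sections $\widehat K(\xi):=K(\cdot,\Pi(\xi))\xi$
for the scalar product
\begin{equation}\label{gram}
(\widehat K(\xi)\mid\widehat K(\eta))=(K(s,t)\xi\mid\eta)_s
\qquad(\xi\in D_t,\ \eta\in D_s);
\end{equation}
see \cite[Th.~4.2]{BR07}. We call $K$ \emph{regular} if it is smooth and every
$K(s,s)$ is invertible, and \emph{normalized} if every $K(s,s)$ is the
identity.
\end{definition}

\begin{definition}\label{connection}
A \emph{linear connection} on $\Pi$ is a smooth map $\Gamma\colon TD\to TD$
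which is linear on the fibers of $T\Pi\colon TD\to TZ$ and which, for $s\in Z$
and $\xi\in D_s$, acts on $T_\xi D$ as a bounded projection onto the vertical
space $T_\xi(D_s)\simeq D_s$. Its \emph{covariant derivative} is given by
$(\nabla\sigma)(X)=\Gamma(T\sigma(X))\in D_s$, for $X\in T_sZ$ and any smooth
section $\sigma$ defined near $s$.
\end{definition}

\begin{definition}\label{morphism}
A \emph{morphism} $\Theta=(\delta,\zeta)$ from $\Pi$ to a Hermitian bundle
$\wt\Pi\colon\wt D\to\wt Z$ is a smooth vector bundle map
$\delta\colon D\to\wt D$ over $\zeta\colon Z\to\wt Z$ such that all the
operators $\delta_s\colon D_s\to\wt D_{\zeta(s)}$ are invertible. It is
\emph{unitary} if they are all unitary. For kernels $K,\wt K$ and linear
connections $\Gamma,\wt\Gamma$ on these bundles one writes
\begin{align*}
K=\Theta^*\wt K&\quad\text{if}\quad
K(s,t)=\delta_s^*\,\wt K(\zeta(s),\zeta(t))\,\delta_t
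\text{ for all }s,t\in Z,\\
\Gamma=\Theta^*\wt\Gamma&\quad\text{if}\quad
T\delta\circ\Gamma=\wt\Gamma\circ T\delta.
\end{align*}
The last equation has at most one solution $\Gamma$, because $T\delta$ is
injective on each vertical space.
\end{definition}

\subsection{The connection defined by the retractions}

\begin{definition}\label{retraction}
Let $K$ be a regular kernel on $\Pi$. For $s\in Z$ consider the smooth map
$$
R_s\colon D\to D_s\subseteq D,\qquad R_s(\xi)=K(s,s)^{-1}K(s,\Pi(\xi))\xi.
$$
It fixes every point of $D_s$, so we may define $\Phi_K\colon TD\to TD$ by
$$
\Phi_K\vert_{T_\xi D}:=T_\xi R_s\colon T_\xi D\to T_\xi(D_s)
\qquad(s\in Z,\ \xi\in D_s).
$$
\end{definition}

\begin{proposition}\label{natural}
For every regular kernel $K$ the map $\Phi_K$ is a linear connection. If
$K=\Theta^*\wt K$ for a morphism $\Theta$ and a regular kernel $\wt K$, then
$\Phi_K=\Theta^*\Phi_{\wt K}$.
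\end{proposition}

\begin{proof}
In a local trivialization $U\times\Ec$ the kernel is a smooth function
$\kappa\colon U\times U\to\Bc(\Ec)$, and
$R_s(t,x)=(s,\kappa(s,s)^{-1}\kappa(s,t)x)$. Differentiation at the point
$(s,x)$ in the direction $(X,y)$ gives
\begin{equation}\label{local}
\Phi_K(s,x;X,y)
=\bigl(s,x;\,0,\ y+\kappa(s,s)^{-1}\,\partial_2\kappa(s,s)(X)\,x\bigr).
\end{equation}
This map is smooth, it is linear in $(x,y)$ for fixed $(s,X)$, and for fixed
$(s,x)$ it is a bounded projection onto $\{0\}\times\Ec$. So $\Phi_K$ is a
linear connection.

If $K=\Theta^*\wt K$, then the invertible factor $\delta_s^*$ cancels in the
product $K(s,s)^{-1}K(s,t)$, and we get
$$
\delta_s\,K(s,s)^{-1}K(s,t)
=\wt K(\zeta(s),\zeta(s))^{-1}\wt K(\zeta(s),\zeta(t))\,\delta_t.
$$
In terms of the retractions of the two kernels, this says that
$\delta\circ R_s=\wt R_{\zeta(s)}\circ\delta$. The chain rule at the points of
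$D_s$ yields $T\delta\circ\Phi_K=\Phi_{\wt K}\circ T\delta$.
\end{proof}

\section{Tautological bundles and the classifying morphism}\label{Sect3}

We now compute the retractions on a tautological bundle, and then use those of
an arbitrary kernel to write its classifying morphism in coordinates.

\subsection{The universal kernel and the universal connection}

For a complex Hilbert space $\Hc$, let $\Gr(\Hc)$ be the set of its closed
subspaces, and let $p_\Sc\in\Bc(\Hc)$ be the orthogonal projection onto
$\Sc\in\Gr(\Hc)$. The \emph{tautological bundle}
$\Tc(\Hc)=\{(\Sc,v)\mid v\in\Sc\}\to\Gr(\Hc)$ takes its scalar products from
$\Hc$. We recall the definition of its smooth structure (cf.\ \cite{Up85}).
The graphs of the operators $A\in\Bc(\Sc,\Sc^\perp)$ form an open neighborhood
$\Uc_\Sc$ of $\Sc$, on which $A$ is a chart, and the bundle is trivialized over
$\Uc_\Sc$ by
\begin{equation}\label{triv}
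\Tc(\Hc)\vert_{\Uc_\Sc}\to\Uc_\Sc\times\Sc,\qquad
(\Sc',v)\mapsto(\Sc',p_\Sc v).
\end{equation}
Thus the vector $x+Ax$ in the fiber over the graph of $A$ has the
\emph{coordinates} $(A,x)\in\Bc(\Sc,\Sc^\perp)\times\Sc$
\emph{centered at} $\Sc$.

The \emph{universal kernel} is
$Q_\Hc(\Sc_1,\Sc_2):=p_{\Sc_1}\vert_{\Sc_2}\colon\Sc_2\to\Sc_1$. It is smooth
(Lemma~\ref{universal}) and normalized, so its retractions are
\begin{equation}\label{tautretr}
R_\Sc(\Sc',v)=(\Sc,p_\Sc v).
\end{equation}

\begin{definition}[{\cite[Def.~2.11]{BG14}}]\label{univconn}
Fix $\Sc_0\in\Gr(\Hc)$ and put $p=p_{\Sc_0}$. For a unitary operator $u$ on
$\Hc$, an operator $X=-X^*\in\Bc(\Hc)$, and $x,y\in\Sc_0$, denote by
$[u,X,x,y]$ the velocity at $\tau=0$ of the curve
$$
c(\tau)=\bigl(ue^{\tau X}\Sc_0,\ ue^{\tau X}(x+\tau y)\bigr)\in\Tc(\Hc).
$$
Over the unitary orbit of $\Sc_0$, the \emph{universal connection} is defined
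by
$$
\Phi_\Hc[u,X,x,y]=[u,0,x,E_p(X)x+y],\qquad E_p(X):=pXp+(1-p)X(1-p).
$$
\end{definition}

These velocities exhaust the tangent vectors over the orbit. Indeed, in the
coordinates centered at $\Sc_0$ the vector $[1,X,x,y]$ is
$((1-p)X\vert_{\Sc_0},\,pXx+y)$, which is arbitrary, and $u$ acts as a
diffeomorphism. The next proof shows in particular that the definition is
unambiguous.

\begin{lemma}\label{tautological}
We have $\Phi_{Q_\Hc}=\Phi_\Hc$.
\end{lemma}

\begin{proof}
Since $p_{u\Sc_0}=upu^{-1}$, formula \eqref{tautretr} gives
$R_{u\Sc_0}(c(\tau))=(u\Sc_0,\,upe^{\tau X}(x+\tau y))$. The velocity of this
curve at $\tau=0$ is $[u,0,x,pXx+y]$, and $pXx=E_p(X)x$.
\end{proof}

\subsection{Smoothness of the classifying morphism}

\begin{definition}[\cite{BG11}, \cite{BG14}]\label{admissible}
For a reproducing kernel $K$ on $\Pi\colon D\to Z$, put
$\Delta_K=(\delta_K,\zeta_K)$, where
$$
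\zeta_K(s)=\overline{\widehat K(D_s)}\in\Gr(\Hc^K),\qquad
\delta_K(\xi)=\bigl(\zeta_K(\Pi(\xi)),\widehat K(\xi)\bigr)\in\Tc(\Hc^K).
$$
The kernel is \emph{admissible} if it is regular and $\zeta_K$ is smooth.
\end{definition}

\begin{lemma}\label{classifying}
If $K$ is admissible, then
\begin{equation}\label{key}
p_{\zeta_K(s)}\circ\widehat K=V_s\circ R_s\qquad(s\in Z),
\end{equation}
where $V_s:=\widehat K\vert_{D_s}\in\Bc(D_s,\Hc^K)$. Moreover, $\Delta_K$ is a
morphism and $K=\Delta_K^*Q_{\Hc^K}$. This morphism is unitary if and only if
$K$ is normalized.
\end{lemma}

\begin{proof}
By \eqref{gram} the operators $V_s$ are bounded and $V_s^*V_t=K(s,t)$. Hence
$V_s$ has the bounded left inverse $K(s,s)^{-1}V_s^*$. So it has closed range
and is an isomorphism onto $\zeta_K(s)$, which is unitary exactly when
$K(s,s)=\id$. The operator $V_sK(s,s)^{-1}V_s^*$ is a self-adjoint idempotent
with the same range, hence equals $p_{\zeta_K(s)}$. Multiplying it on the right
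by $V_t$ we obtain
$$
p_{\zeta_K(s)}V_t=V_sK(s,s)^{-1}K(s,t),
$$
which is \eqref{key}.

Now fix $s$, put $\Sc=\zeta_K(s)$, and let $t$ run over the open neighborhood
$\zeta_K^{-1}(\Uc_\Sc)$ of $s$. The left-hand side of the last equation is the
expression of $\delta_K\vert_{D_t}$ in the trivialization~\eqref{triv}, and the
right-hand side is smooth in $t$. So $\delta_K$ is smooth. Finally,
\[
(\Delta_K^*Q_{\Hc^K})(s,t)=V_s^*p_{\zeta_K(s)}V_t=V_s^*V_t=K(s,t)
\qquad(s,t\in Z).\qedhere
\]
\end{proof}

\section{The functor from kernels to connections}\label{Sect4}

\subsection{The induced connection and its covariant derivative}

In \cite[Def.~4.1]{BG14} the connection induced by $K$ is by definition the
pull-back $\Delta_K^*\Phi_{\Hc^K}$. We first check that it is the connection
constructed above.

\begin{theorem}\label{induced}
If $K$ is admissible, then $\Phi_K=\Delta_K^*\Phi_{\Hc^K}$. For every smooth
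local section $\sigma$, every $s$ in its domain, and $X\in T_sZ$, the covariant
derivative of $\Phi_K$ is
$$
(\nabla\sigma)(X)=\de(R_s\circ\sigma)(X)
=K(s,s)^{-1}\Bigl(\bigl(p_{\zeta_K(s)}\,
\de(\widehat K\circ\sigma)(X)\bigr)(s)\Bigr).
$$
\end{theorem}

\begin{proof}
We have $K=\Delta_K^*Q_{\Hc^K}$ by Lemma~\ref{classifying}, so the first
assertion follows from Proposition~\ref{natural} and Lemma~\ref{tautological}.

The first expression for $\nabla\sigma$ is the definition of $\Phi_K$. The map
$\widehat K$ is smooth, being the second component of $\delta_K$. Composing
\eqref{key} with $\sigma$ and differentiating at $s$, we get
$p_{\zeta_K(s)}\,\de(\widehat K\circ\sigma)(X)=V_s((\nabla\sigma)(X))$. The
value of this section at $s$ is $K(s,s)(\nabla\sigma)(X)$.
\end{proof}

The second expression is the one in \cite[Th.~4.2]{BG14}, where $\sigma$ is
assumed to be the pull-back of a section of the tautological bundle.

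\subsection{Existence and uniqueness of the functor}

We use the following categories and functors, named as in \cite{BG14}.
\begin{itemize}
\item $\Hilb$ consists of the complex Hilbert spaces and the linear isometries.
\item $\Herm$ consists of the Hermitian bundles and the morphisms of
Definition~\ref{morphism}.
\item $\Kernh$ has the admissible kernels as objects. An arrow $K\to\wt K$ is a
morphism $\Theta$ of the underlying bundles with $K=\Theta^*\wt K$.
\item $\LinC$ has the linear connections on Hermitian bundles as objects. An
arrow $\Gamma\to\wt\Gamma$ is a morphism $\Theta$ of the underlying bundles
with $\Gamma=\Theta^*\wt\Gamma$.
\item $\Kernh_{\rm u}$ and $\LinC_{\rm u}$ have the same objects as $\Kernh$
and $\LinC$, and only the unitary arrows.
\item $\Fb$ denotes the forgetful functors into $\Herm$.
\item $\Qc$ and $\Phi$ are defined on $\Hilb$. They take $\Hc$ to $Q_\Hc$ and
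$\Phi_\Hc$, respectively, and both take an isometry $W$ to the unitary morphism
$(\Sc,v)\mapsto(W\Sc,Wv)$.
\end{itemize}
That $\Qc$ is a functor into $\Kernh_{\rm u}$ is checked in
Lemma~\ref{universal}. The corresponding fact for $\Phi$ follows from (i)
below.

\begin{theorem}\label{main}
For a functor $\Bb$ from kernels to connections, consider the conditions
\begin{equation}\label{conditions}
\Fb\circ\Bb=\Fb\qquad\text{and}\qquad\Bb\circ\Qc=\Phi.
\end{equation}
\begin{itemize}
\item[{\rm(i)}] The formulas $\Ab(K)=\Phi_K=\Delta_K^*\Phi_{\Hc^K}$ and
$\Ab(\Theta)=\Theta$ define a functor $\Ab\colon\Kernh\to\LinC$ satisfying
\eqref{conditions}. It restricts to a functor
$\Kernh_{\rm u}\to\LinC_{\rm u}$.
\item[{\rm(ii)}] $\Ab$ is the only functor $\Kernh\to\LinC$ satisfying
\eqref{conditions}.
\item[{\rm(iii)}] Every functor $\Kernh_{\rm u}\to\LinC_{\rm u}$ satisfying
\eqref{conditions} agrees with $\Ab$ on the normalized kernels.
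\end{itemize}
\end{theorem}

\begin{proof}
(i) Proposition~\ref{natural} shows that $\Ab$ is a functor. It changes neither
the bundles nor the morphisms, and $\Ab\circ\Qc=\Phi$ by
Lemma~\ref{tautological}.

(ii) Let $\Bb$ satisfy \eqref{conditions}. By the first condition, $\Bb$ changes
neither the bundles nor the morphisms. By the second, it takes the arrow
$\Delta_K\colon K\to Q_{\Hc^K}$ of Lemma~\ref{classifying} to an arrow
$\Delta_K\colon\Bb(K)\to\Phi_{\Hc^K}$. Hence
$\Bb(K)=\Delta_K^*\Phi_{\Hc^K}=\Ab(K)$.

(iii) If $K$ is normalized, then $\Delta_K$ is unitary, and the argument for
(ii) applies.
\end{proof}

\subsection{Complements on the hypotheses}

We first settle the uniqueness question for unitary morphisms. Given an
admissible kernel $K$, endow its bundle with the scalar products
$(\xi\mid\eta)^\circ_s=(K(s,s)\xi\mid\eta)_s$, and put
$K^\circ(s,t)=K(s,s)^{-1}K(s,t)$. Since
$(K^\circ(s,t)\xi\mid\eta)^\circ_s=(K(s,t)\xi\mid\eta)_s$, this is a smooth
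normalized kernel on the new Hermitian bundle, and
$\widehat K(\xi)\mapsto\widehat{K^\circ}(\xi)$ extends to a unitary operator
$W\colon\Hc^K\to\Hc^{K^\circ}$. Then $\zeta_{K^\circ}(s)=W\zeta_K(s)$, so
$K^\circ$ is admissible.

\begin{proposition}\label{unitary}
A functor $\Bb\colon\Kernh_{\rm u}\to\LinC_{\rm u}$ satisfying
\eqref{conditions} is the restriction of $\Ab$ if and only if
$\Bb(K)=\Bb(K^\circ)$, as maps $TD\to TD$, for all admissible $K$. There is a
functor $\Kernh_{\rm u}\to\LinC_{\rm u}$ satisfying \eqref{conditions} which is
not the restriction of $\Ab$.
\end{proposition}

\begin{proof}
The kernels $K$ and $K^\circ$ have the same retractions. So
Theorem~\ref{main}(iii) gives $\Bb(K^\circ)=\Phi_{K^\circ}=\Phi_K$, and the
first assertion follows.

For the second, put $K'(s,t)=K(s,s)K(s,t)K(t,t)$, which is a regular kernel. If
$K=\Theta^*\wt K$ with $\Theta$ unitary, then $K'=\Theta^*(\wt K')$, because
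$\delta_s\delta_s^*=\id$ for all $s$. By Proposition~\ref{natural}, the formulas
$\Bb(K)=\Phi_{K'}$ and $\Bb(\Theta)=\Theta$ therefore define a functor
$\Kernh_{\rm u}\to\LinC_{\rm u}$. It satisfies \eqref{conditions}, since
$Q_\Hc'=Q_\Hc$. Now take $K(s,t)=e^{s+t}$ on the bundle $\RR\times\CC\to\RR$
with its standard scalar products. This kernel is admissible, as $\dim\Hc^K=1$
and $\zeta_K$ is constant. We have $K'(s,t)=e^{3s+3t}$, so by \eqref{local} the
covariant derivatives of $\Ab(K)$ and $\Bb(K)$ are $\de+\de t$ and
$\de+3\,\de t$, respectively.
\end{proof}

Next we show that the second condition in \eqref{conditions} can be omitted.
The argument is the classical one for the uniqueness of a connection invariant
under the symmetries of a symmetric space; cf.\ \cite[Ch.~XI]{KN69}.

\begin{proposition}\label{redundant}
With either choice of arrows, every functor $\Bb$ with $\Fb\circ\Bb=\Fb$
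satisfies $\Bb\circ\Qc=\Phi$. Hence $\Ab$ is the only functor $\Kernh\to\LinC$
that commutes with the forgetful functors.
\end{proposition}

\begin{proof}
Let $(\Sc,x)\in\Tc(\Hc)$, and use the coordinates centered at $\Sc$. The
reflection $w=2p_\Sc-1$ gives a unitary arrow $\Qc(w)\colon Q_\Hc\to Q_\Hc$.
This arrow fixes the point $(\Sc,x)$, where its tangent map is
$(A,y)\mapsto(-A,y)$. At that point $\Bb(Q_\Hc)$ is a projection onto
$\{0\}\times\Sc$ which commutes with this map, so it is $(A,y)\mapsto(0,y)$.
The same holds for $\Ab(Q_\Hc)$, whence $\Bb(Q_\Hc)=\Ab(Q_\Hc)=\Phi_\Hc$.
\end{proof}

\section{Examples}\label{Sect5}

We indicate how the general formulas for the three families of kernels treated
in \cite[Sect.~5]{BG14} can be read off from the retractions.

\subsection{Operator-valued kernels}
For a regular kernel $\kappa\colon Z\times Z\to\Bc(\Ec)$ on the trivial bundle
$Z\times\Ec\to Z$, formula \eqref{local} gives
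\begin{equation}\label{trivial}
(\nabla F)(X)=\de F(X)+\kappa(s,s)^{-1}\,\partial_2\kappa(s,s)(X)\,F(s)
\qquad(X\in T_sZ)
\end{equation}
for all smooth $F\colon Z\to\Ec$. The case $\Ec=\CC$ is
\cite[Prop.~5.1]{BG14}.

\subsection{Homogeneous kernels}
Let $\rho$ be a norm-continuous unitary representation of a Banach-Lie group
$G$, and let $P$ be the orthogonal projection onto a closed subspace $\Ec$
invariant under a Banach-Lie subgroup $H$. On $G\times_H\Ec\to G/H$ one has the
normalized kernel $K(uH,vH)[(v,f)]=[(u,P\rho(u^{-1}v)f)]$. For a smooth section
$\sigma(vH)=[(v,\phi(v))]$ we get
$R_{uH}(\sigma(vH))=[(u,P\rho(u^{-1}v)\phi(v))]$. So the covariant derivative of
$\sigma$ along the curve $\tau\mapsto u\exp(\tau X)H$ at $\tau=0$ is
$$
\Bigl[\Bigl(u,\ \frac{\de}{\de\tau}\Big\vert_{\tau=0}\phi(u\exp(\tau X))
+P\,\de\rho(X)\phi(u)\Bigr)\Bigr].
$$

\subsection{Kernels of completely positive maps}
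A unital completely positive map $\Psi$ from a unital $C^*$-algebra into
$\Bc(\Ec)$ defines the normalized kernel $\kappa(u,v)=\Psi(u^{-1}v)$ on the
unitary group of that algebra. For $a=-a^*$, formula \eqref{trivial} becomes
$(\nabla F)(ua)=\de F(ua)+\Psi(a)F(u)$.

\appendix

\section{On the universal kernels}\label{SectA}

The following routine facts are needed in order to state Theorem~\ref{main}.
Their proof uses only the definitions.

\begin{lemma}\label{universal}
Each $Q_\Hc$ is an admissible kernel. For every linear isometry
$W\colon\Hc\to\wt\Hc$, the map $\Qc(W)\colon(\Sc,v)\mapsto(W\Sc,Wv)$ is a
unitary morphism, and $Q_\Hc=\Qc(W)^*Q_{\wt\Hc}$.
\end{lemma}

\begin{proof}
In the coordinates centered at $\Sc$ and $W\Sc$, the map $\Qc(W)$ is
$(A,x)\mapsto(WAW^*\vert_{W\Sc},Wx)$, so it is smooth. It is unitary on each
fiber. The identity
\begin{equation}\label{Qgram}
(Q_\Hc(\Sc_1,\Sc_2)v_2\mid v_1)=(v_2\mid v_1)\qquad(v_1\in\Sc_1,\ v_2\in\Sc_2)
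\end{equation}
shows that $Q_\Hc$ is positive definite and that $Q_\Hc=\Qc(W)^*Q_{\wt\Hc}$.

For $A\in\Bc(\Sc,\Sc^\perp)$ define $J_A\colon\Sc\to\Hc$ by $J_Ax=x+Ax$. Then
$J_A^*J_A=1+A^*A$ is invertible, and $J_A(J_A^*J_A)^{-1}J_A^*$ is the orthogonal
projection onto the graph of $A$. In the coordinates centered at any two
subspaces, $Q_\Hc$ is therefore the smooth function
$(A,B)\mapsto(J_A^*J_A)^{-1}J_A^*J_B$. Being normalized, it is regular.

Finally, $\widehat{Q_\Hc}(\Sc,v)$ is the section $\Sc'\mapsto(\Sc',p_{\Sc'}v)$,
which depends only on $v$; call it $W_0v$. By \eqref{gram} and \eqref{Qgram},
$W_0\colon\Hc\to\Hc^{Q_\Hc}$ is a linear isometry. Thus
$\zeta_{Q_\Hc}(\Sc)=W_0\Sc$, and this is smooth in $\Sc$ by the first sentence
of the proof.
\end{proof}

\end{document}
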